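\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cred}{\mathsf{credit}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Optimal Round Complexity of Binary Interactive Coding\\ at Maximal Error Resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy
\maketitle

\begin{abstract}
Over a binary channel, a non-adaptive interactive coding scheme can tolerate any fraction of adversarial bit flips below $\frac16$, and no more. In the known schemes that approach this threshold, the number of rounds of interaction is at least proportional to the number of bits to be conveyed.

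We determine, up to a constant factor, how many rounds are needed. Every protocol that sends $n$ bits in $r$ rounds has a deterministic simulation that is resilient to $\frac16-\epsilon$ bit flips and has $O(r\log\frac1\epsilon)$ rounds and $O(n/\epsilon)$ bits. Both bounds are optimal, even for randomized simulations; the round bound is optimal among simulations whose length is subexponential in the length of a noiseless message. In particular, two parties can exchange $n$-bit inputs at resilience $\frac16-\epsilon$ in polynomial time and $O(\log\frac1\epsilon)$ rounds, and this many rounds are necessary regardless of the amount of communication.
\end{abstract}
\thispagestyle{empty}
\newpage
\tableofcontents
\newpage

\section{Introduction}

Interactive coding, which began with the work of Schulman~\cite{Sch96}, protects a conversation against an adversary who corrupts part of it. Alice and Bob hold inputs $x$ and $y$ and have a protocol $\pi_0$ for computing $f(x,y)$ over a noiseless channel. They want a protocol $\pi$, of fixed length and fixed speaking order, that computes $f(x,y)$ even if a constant fraction of its bits are flipped.

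The largest tolerable fraction is known. Braverman and Rao~\cite{BR11} reached $\frac18-\epsilon$ over the binary alphabet, and Efremenko, Kol and Saxena~\cite{EKS20} improved this to $\frac5{39}-\epsilon$. Gupta and Zhang~\cite{GZ22} reached $\frac16-\epsilon$, matching the impossibility bound of Efremenko, Gelles and Haeupler~\cite{EGH16}. Their protocol is randomized and exchanges $n$-bit inputs using $O_\epsilon(n^2)$ bits. In a second paper~\cite{GZ23} they gave an efficient simulation of any $\pi_0$ with the same resilience and $O_\epsilon(|\pi_0|)$ bits.

These protocols are highly interactive. Call a maximal run of bits sent by one party a \emph{round}. Two rounds suffice to exchange inputs at resilience $\frac18-\epsilon$, since each party can send a codeword. In contrast, the protocol of~\cite{GZ22} has $\Theta(n/\epsilon)$ rounds. The scheme of~\cite{GZ23} sends messages of constant size, so its number of rounds grows linearly with $|\pi_0|$ even if $\pi_0$ has only two rounds. \emph{How much interaction does optimal resilience require?}

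Round complexity has been studied in two neighboring settings. Efremenko, Haramaty and Kalai~\cite{EHK20} preserve both rounds and communication up to constant factors, for a small constant error rate and in a model with messages of variable length. For one-way communication with \emph{noiseless} feedback, Gupta, Guruswami and Zhang~\cite{GGZ23} show that $O_\epsilon(1)$ rounds of feedback come within $\epsilon$ of Berlekamp's threshold $\frac13$~\cite{Ber64}, and that no fixed number of rounds approaches it. Braverman, Efremenko, Kol, Saxena and Zhang~\cite{BEKSZ22} study the tradeoff between rounds and resilience in that model.

We answer the question for two-way communication without feedback: \emph{resilience $\frac16-\epsilon$ multiplies the number of rounds by $\Theta(\log\frac1\epsilon)$.}

\subsection{Our Results}

Throughout this section $0<\epsilon<\frac16$, and all implied constants are absolute. Our first result strengthens the main theorem of~\cite{GZ22}.

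\begin{theorem}\label{thm:exchange}
For every function $f$ of two $n$-bit inputs, there is a deterministic non-adaptive binary protocol that computes $f$ and is resilient to $\frac16-\epsilon$ bit flips. It has $O(\log\frac1\epsilon)$ rounds and $O(n/\epsilon)$ bits, and the parties run in time polynomial in $n/\epsilon$.
\end{theorem}

The number of rounds thus drops from $\Theta(n/\epsilon)$ to $O(\log\frac1\epsilon)$. Theorem~\ref{thm:exchange} is the case $r=2$ of a general simulation.

\begin{theorem}\label{thm:general}
Every protocol $\pi_0$ that sends $n$ bits in $r$ rounds has a deterministic non-adaptive binary simulation that is resilient to $\frac16-\epsilon$ bit flips and has $O(r\log\frac1\epsilon)$ rounds and $O(n/\epsilon)$ bits. If $O(rn/\epsilon)$ bits are allowed, the parties can also run in polynomial time, given access to $\pi_0$.
\end{theorem}

Neither the rounds nor the length can be improved, even with randomness.

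\begin{theorem}\label{thm:lower}
Consider non-adaptive binary protocols that are resilient to $\frac16-\epsilon$ bit flips with probability $0.995$.
\begin{enumerate}[label=(\roman*)]
\item Exchanging inputs of $n\ge26$ bits takes $\Omega(\log\frac1\epsilon)$ rounds and $\Omega(n/\epsilon)$ bits.
\item Let $r\ge2$ and $\ell\ge4\log_2(40r)$. There is a protocol with $r$ rounds of $\ell$ bits each for which every simulation has $\Omega(r\ell/\epsilon)$ bits, and every simulation with at most $2^{\ell/2}$ bits has $\Omega(r\log\frac1\epsilon)$ rounds.
\end{enumerate}
\end{theorem}

Some limit on the length is necessary in (ii), since otherwise the parties could exchange their whole inputs using Theorem~\ref{thm:exchange}.

\begin{remark}
The constants in our upper bounds are very large, and we do not determine the leading constant of $r\log\frac1\epsilon$. When $r$ is unbounded, our simulation with $O(n/\epsilon)$ bits takes exponential time.
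\end{remark}

\section{Technical Overview}

Suppose each party sends $\sigma$ bits. Resilience $\frac16$ means that the adversary must pay one flip for every three units of $\sigma$, so we charge $3$ per flip. Our protocol runs in \emph{epochs} whose lengths grow geometrically. Hence there are only $O(\log\frac1\epsilon)$ epochs, but each one is a constant fraction of the time elapsed. The protocol of~\cite{GZ22} can afford to waste a few messages. Ours cannot waste even one of its last epochs.

\subsection{Our Protocol with $O(r\log\frac1\epsilon)$ Rounds}

\paragraph{Scores.}
Each party gives a score to every transcript consistent with its input. A received word at relative distance $d$ from a word supporting $T$ raises the score of $T$ by about $1-3d$ per bit if that word fully answers the party's question, and by about $\frac12-3d$ otherwise. These two rates, and the use of four answers at mutual distance $\frac23$, come from~\cite{GZ22}.

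We ensure that \emph{any two scores sum to at most zero}, with no error term. Two transcripts that could violate this during the next epoch must be assigned words at distance $\frac23$, and at most four words can be mutually that far apart. So we also keep the sum of any four scores, and of any six, below zero by a margin much larger than an epoch. Then either one transcript is clearly ahead, and the party \emph{claims} it, or only the top four are in danger, and the party sends them as a \emph{shortlist}.

\paragraph{Asking while answering.}
A word at distance $\frac23$ from three rivals has no room for the sender's own shortlist. A party sends such a \emph{firm yes} only when it is sure of the transcript. Otherwise it sends a \emph{soft yes}, which encodes its question and has a small correlation with the firm yes. A wrong claim is met with a \emph{no}, which encodes the sender's question and is negatively correlated with the firm yes. The soft yes is worth slightly more than $\frac12$. As a result, the adversary \emph{overpays} by a constant factor whenever it keeps both parties unsure. This surplus covers the delays caused by long epochs.

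\paragraph{Finding the transcript.}
Neither party knows the true transcript in advance. In each epoch the parties run a list decoding protocol of $O(r)$ rounds, built from the list tree codes of Braverman and Efremenko~\cite{BE14} and the pointer encoding of~\cite{BR11}. Its symbols are embedded in all words other than a firm yes. We show that the adversary also overpays as long as it prevents this protocol from finding the transcript.

\subsection{Our Lower Bound}

The adversary can silence one party during the first $S$ bits of a protocol with about $S/4$ flips. Since its budget is about one flip for every six bits, this leaves it behind, but it has caught up after $\frac32S$ bits. If the next $r-O(1)$ rounds last longer than that, the parties are still ignorant and the adversary has enough budget for the three-input attack of~\cite{Ber64,SW92,EGH16}. So the elapsed length can grow only by a constant factor every $r-O(1)$ rounds.

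\section{Preliminaries}

\paragraph{Notation.}
We write channel bits as $\pm1$. For words $w,w'$ of equal length, $\ip{w}{w'}$ is the average of the products $w[i]w'[i]$, and $\Delta(w,w')=\frac12(1-\ip{w}{w'})$ is their relative Hamming distance.

\subsection{Error Correcting Codes}

We use list decodable codes over a constant alphabet. Arbitrary block lengths are obtained by repeating coordinates.

\begin{theorem}[\cite{GS00}]\label{thm:ecc}
For every $\alpha>0$ there are a finite alphabet $\Sigma$ and a constant $C$ with the following property. For all $k$ and $k'\ge Ck$ there is a code $\ECC:\{0,1\}^k\to\Sigma^{k'}$ of relative distance at least $1-\alpha$, such that at most $C$ codewords agree with any given string in an $\alpha$ fraction of positions. Encoding, and finding these codewords, take polynomial time.
\end{theorem}

\subsection{Noise Resilient Interactive Communication}

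\begin{definition}
A protocol is \emph{non-adaptive} if its length $N$ and the sender of each bit are fixed in advance. The parties may use private coins. The adversary sees each bit as it is sent and decides whether to flip it. The protocol is \emph{resilient to $t$ flips with probability $p$} if, for all inputs and all adversaries making at most $t$ flips, both parties give the correct output with probability at least $p$. Resilience to a fraction $\delta$ means $t=\lfloor\delta N\rfloor$.
\end{definition}

The noiseless protocol $\pi_0$ is deterministic and non-adaptive, and a simulation must output its transcript $\tau$. We may assume that $\pi_0$ has $r$ rounds of exactly $\ell$ bits, with Alice first, so that $n=r\ell$. Indeed, cutting rounds into pieces of $\lceil n/r\rceil$ bits, inserting dummy replies and padding changes $n$ and $r$ by constant factors.

A party's \emph{candidates} are the transcripts in $\{0,1\}^n$ consistent with its input. The only common candidate is $\tau$. A set of transcripts is \emph{admissible} for a party if any two of its members first differ in a round of the other party. A party's candidates form an admissible set. A set admissible for Alice and a set admissible for Bob share at most one member.

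\subsection{Interactive List Decoding}

Consider a channel on which, in each \emph{step}, both parties send a symbol and each receives a list of at most $L$ symbols chosen by the adversary. A step is \emph{good} if both lists contain the symbols that were sent. The following lemma adapts~\cite{BE14,BR11} to this channel, and its efficient variant adapts~\cite{GHS14}.

\begin{lemma}[List protocol]\label{lem:list}
For all $\delta>0$ and $L$ there is a constant $C$ such that every $\pi_0$ has a deterministic protocol over this channel with $B\le Cr$ steps and symbols of $C\ell$ bits, in which each party outputs at most $C$ of its candidates. If at least $\delta B$ steps are good, both outputs contain $\tau$. With symbols of $Cn$ bits, the parties can run in polynomial time.
\end{lemma}

\begin{proof}
Let $\alpha=\delta/12$ and $M=2L/\alpha^2$. Let $\Gamma=\{0,1\}^{\le D\ell}$ for a constant $D$ chosen below.

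\emph{The code.} Label the edges of the $|\Gamma|$-ary tree of depth $B$ independently and uniformly from an alphabet of size $Q=\lceil(16L|\Gamma|)^{2/\alpha}\rceil$. Given the lists received by a party, an edge at depth $j$ \emph{agrees} if its label is in the $j$th list. A node is \emph{plausible} if in every suffix of the path to it, at least an $\alpha$ fraction of the edges agree.

Add the paths to the plausible nodes one at a time. Each contributes a suffix, so at least an $\alpha$ fraction of the edges in their union agree. There are at most $(4|\Gamma|)^s$ rooted subtrees with $s$ edges, and at most $Q^{LB}$ choices of full lists. The probability that some subtree with $s\ge2LB/\alpha$ edges has this much agreement with some lists is at most
\[
\sum_{s\ge 2LB/\alpha}Q^{LB}(4|\Gamma|)^s\,2^s(L/Q)^{\alpha s}\le\sum_{s\ge2}2^{-s}<1.
\]
Fix a labeling for which this does not happen. Then at most $\alpha B$ depths have more than $M$ plausible nodes. Also, on any one path, at most $\alpha B$ agreeing edges end in an implausible node. To see this, cover the implausible nodes greedily, deepest first, by disjoint intervals with agreement below $\alpha$.

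\emph{The protocol.} Append two dummy rounds to $\pi_0$. A party's \emph{move} is a transcript prefix that is consistent with its input and ends with one of its rounds. Each party keeps a record of moves, starting with a root entry. A new entry is described by its last two rounds and the distance $p$ back to its parent in the record, which takes $O(\ell+\log p)$ bits. Descriptions enter a queue. In each step the party removes as many bits as it can from the queue, up to $D\ell$, follows the corresponding edge of the tree, and sends the label.

If there are at most $M$ plausible nodes at the current depth, the party reads each as a record and finds its longest entry $u$ consistent with the party's own input, possibly empty. If $u$ contains a full transcript, that transcript gets a vote. The party then extends $u$ by its own next round, if it speaks next, and \emph{requests} the first of its unrecorded moves along the resulting path. A move is recorded once it has been requested $\log_2(2p)$ times, where $p$ is its current distance.

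\emph{Correctness.} A party makes at most $MB$ requests, so $O(MB\ell)$ bits enter its queue. For large $D$, its queue is left nonempty in at most $\alpha B$ steps. Hence there are at least $\delta B-6\alpha B=\delta B/2$ steps in which both queues are emptied and both parties read the other's true record. In such a step the first unrecorded move on the true path is requested. If there is none, both parties vote for $\tau$.

The distances of the moves on the true path sum to $O(MB)$. By concavity they need $O(r\log(MB/r))$ requests in all, which is at most $\delta B/4$ when $B/r$ is a large constant. Each party outputs the at most $4M/\delta$ transcripts with at least $\delta B/4$ votes.

In the efficient variant, each symbol is the sender's whole record, written as a tree in $O(LB\ell)$ bits. Every received symbol is read as a record, and a move is recorded on its first request. The last argument then applies to every good step.
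\end{proof}

\section{Binary Interactive Protocol with $O(r\log\frac1\epsilon)$ Rounds}\label{sec:protocol}

We construct a protocol that tolerates a given number $t$ of flips using $6t+O(n)$ bits.

\subsection{Preliminaries and Definitions}

Let $\omega>0$ be a sufficiently small absolute constant with $1/\omega$ an integer, and set
\[
\gamma=\omega^6,\qquad v=\tfrac12-20\omega .
\]
In this section, constants hidden by $O(\cdot)$ do not depend on $\omega$, while those hidden by $O_\omega(\cdot)$ may. In epoch $i\in\{1,\dots,K\}$, each party sends one word of $m_i$ bits. We specify these lengths after defining the words.

\begin{definition}[Questions and labels]
A \emph{question} of a party is either a \emph{claim} of one transcript $T_1$, or a \emph{shortlist} $(T_1,\dots,T_k)$ of $0\le k\le4$ distinct transcripts that form an admissible set for that party. A \emph{label} has one of two forms.
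\begin{itemize}
\item A pair $(\hat q,j)$, where $\hat q$ is a question of the receiver with a $j$th entry $T_j$. This is a \emph{firm yes}. It \emph{supports} $T_j$, and it \emph{asks} the claim of $T_j$.
\item A triple $(\Lambda,q,\hat q)$, where $\Lambda$ is admissible for the sender, $q$ is a question with entries in $\Lambda$, and $\hat q$ is a question of the receiver. It \emph{supports} the members of $\Lambda$, and it \emph{asks} $q$.
\end{itemize}
In both cases the label \emph{answers} $\hat q$. Its kind, index and bias are as follows.
\begin{center}
\begin{tabular}{l|l|c|c|c}
kind & condition & index & bias $\beta$ & value\\ \hline
firm yes & a pair $(\hat q,j)$ & $j$ & $1$ & $1$\\
soft yes & the $j$th entry of $\hat q$ is in $\Lambda$ & $j$ & $1/9$ & $(1+8v)/9$\\
no & $\hat q$ is a claim disjoint from $\Lambda$ & $1$ & $-1/3-\omega$ & $1+\omega$\\
pass & $\hat q$ is a shortlist disjoint from $\Lambda$ & $1$ & $0$ & $1$
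\end{tabular}
\end{center}
The receiver's \emph{pending question} is the one it asked in the previous epoch (in epoch $1$, the empty shortlist). A label $\lambda$ that answers the pending question has the value $\val(\lambda)$ in the table. Every other label is \emph{stray} and has value $v$.
\end{definition}

By admissibility, a label supports at most one candidate of the receiver.

\begin{definition}[Words]
Let $\ECC$ denote codes from Theorem~\ref{thm:ecc} with $\alpha=\gamma^3/8$. Let $\mathcal X$ be a finite uniform probability space, of size $O_\omega(1)$, carrying the following independent variables.
\begin{itemize}
\item For each $a\in\Sigma$, a vector $(P_{a,1},\dots,P_{a,4})$ that is uniform among the sign vectors with two entries of each sign.
\item For each $b,e\in\Sigma$ and each bias $\beta$ in the table, a sign $S_{\beta,b,e}$ of mean $\beta$.
\end{itemize}
A word consists of $B$ \emph{blocks} of equal length, and each block consists of \emph{cells} of $|\mathcal X|$ bits. The word is determined by a label $\lambda$ and one symbol of the list protocol per block. Suppose $\lambda$ answers $\hat q$ and has index $j$ and bias $\beta$. Encode $\hat q$ and $\lambda$ by $\ECC$ with one letter per cell of the word, and encode each symbol with one letter per cell of its block. A cell with respective letters $a,b,e$ is the table of values of $P_{a,j}S_{\beta,b,e}$ on $\mathcal X$.

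The \emph{center} of this word $w$ is the word $\bar w$ with cells $P_{a,j}$. Its \emph{residual} is the real vector $w-\beta\bar w$.
\end{definition}

A firm yes equals its center. Two firm yeses that answer the same question with different indices are at distance exactly $\frac23$.

Fix $O(1)$ words with distinct labels. In all but an $O(\gamma)$ fraction of cells, distinct questions and distinct labels get distinct letters. So, up to $O(\gamma)$ in total variation, the bits of these words at a random position follow the \emph{ideal law}: there is an independent vector $P$ for each question, and each label multiplies its coordinate of $P$ by an independent sign of mean $\beta$. Under this law two words have correlation $\beta\beta'$ if they have the same question and index, $-\beta\beta'/3$ if they have the same question and different indices, and $0$ otherwise. In particular,
\begin{equation}\label{eq:dist}
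\Delta(w,w')\ge
\begin{cases}
\frac49-O(\omega)&\text{if the labels are distinct,}\\[2pt]
\frac12-O(\gamma)&\text{if they answer different questions.}
\end{cases}
\end{equation}

\begin{claim}\label{clm:block}
From a received block $z$ one can efficiently compute a list of $L=O_\omega(1)$ symbols that contains the symbol of every block whose residual $\rho$ has $|\ip z\rho|\ge\gamma$.
\end{claim}

\begin{proof}
Residual cells have norm at most $1$, and those with different letters $e$ are orthogonal. By Bessel's inequality, in each cell at most $4/\gamma^2$ letters $e$ admit a residual whose inner product with $z$ is at least $\gamma/2$ in absolute value. The encoding of the symbol uses such a letter in at least a $\gamma/2$ fraction of the cells. It therefore has agreement $\gamma^3/8$ with one of $4/\gamma^2$ explicit strings. Apply Theorem~\ref{thm:ecc}.
\end{proof}

We use Lemma~\ref{lem:list} with this $L$ and $\delta=\omega$, which fixes $B=O_\omega(r)$.

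\paragraph{Lengths.}
Let $C=C(\omega)$ be large, and let $K$ be least with $(3t+5Cn)(1+\gamma/2)^{-K}\le2Cn$. For $0\le i\le K$, let $\sigma_i$ be $(3t+5Cn)(1+\gamma/2)^{i-K}$ rounded up to a multiple of $B|\mathcal X|$, and let $m_i=\sigma_i-\sigma_{i-1}$. Then
\begin{equation}\label{eq:lengths}
m_i\le\gamma\sigma_{i-1},\qquad |m_{i+1}/m_i-1|\le\gamma,\qquad \sigma_K\ge3t+2\sigma_0 .
\end{equation}
In epoch $i$ the protocol will only use sets $\Lambda$ of size $O_\omega(i)$, and we restrict labels accordingly. Since $m_i=\Omega(\gamma^2C\cdot in)$, all the required encodings exist when $C$ is large.

\begin{definition}[Credits and gains]
Suppose a party receives a word $z$. Let $d(\lambda)$ be the distance from $z$ to the nearest word with label $\lambda$, and let
\[
\cred(\lambda)=\val(\lambda)-3d(\lambda).
\]
A firm yes is \emph{idle} if it supports none of the party's candidates; such a label is stray. The \emph{idle gain} is the smaller of $-\omega^3$ and the largest credit of an idle label. The \emph{gain} $G(T)$ of a candidate $T$ is the maximum of the idle gain and the credits of all labels that support $T$.
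\end{definition}

\subsection{Formal Protocol}

\begin{framed}
\begin{center}\textbf{Protocol 1: Simulation Resilient to $t$ Bit Flips}\end{center}
Each party keeps a set $\Lambda$ of its candidates, initially empty, and a score $g(T)$ for each candidate, initially $-\omega^3\sigma_0$. \emph{Time $i$} is the end of epoch $i$. At time $i$, the party \emph{claims} $T$ if $g(T)\ge\omega^5\sigma_i$, and is \emph{sure} of $T$ if $g(T)\ge\omega^2\sigma_i$. In epoch $i$, each party does the following.
\begin{enumerate}
\item \textbf{Choose a question.} If it claims some $T$, let $q$ be that claim. Otherwise let $q$ be the shortlist of its four highest scoring candidates, or of all of them if there are fewer.
\item \textbf{Read the other party's question.} If some label $\lambda$ had $d(\lambda)\le\frac15$ in epoch $i-1$, \emph{accept} $\lambda$ and let $\hat q$ be the question it asks. Otherwise let $\hat q$ be the empty shortlist.
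\item \textbf{Update the set.} Add to $\Lambda$ the entries of $q$, any of its own candidates that occurs in $\hat q$, and its output from the list protocol of epoch $i-1$.
\item \textbf{Choose a label.} If it accepted $\lambda$ with $d(\lambda)\le0.155$ and is sure of the $j$th entry of $\hat q$, use the firm yes $(\hat q,j)$. Otherwise use $(\Lambda,q,\hat q)$.
\item \textbf{Communicate.} Run the list protocol from the beginning. In each of its $B$ steps, Alice and then Bob send the next block of their word, with the symbol prescribed for that step. The received lists are given by Claim~\ref{clm:block}.
\item \textbf{Update the scores.} Add $m_iG(T)$ to each $g(T)$. Then raise every score to at least the \emph{floor} $-\max\{\omega^3\sigma_i,\ \max_Tg(T)\}$.
\end{enumerate}
After epoch $K$, each party outputs its highest scoring candidate.
\end{framed}

By~\eqref{eq:dist}, at most one label can be accepted. Lemma~\ref{lem:scores} below shows that a party claims at most one transcript, so its label always asks its question $q$.

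\subsection{Analysis}

\begin{theorem}\label{thm:main}
Protocol 1 has $6t+O_\omega(n)$ bits and $O_\omega(r\log(2+t/n))$ rounds. If there are at most $t$ flips, both parties output $\tau$.
\end{theorem}

The proof rests on two lemmas. The first holds whatever words a party receives.

\begin{lemma}\label{lem:scores}
At every time $i$, any two scores of a party sum to at most $0$, any four sum to at most $-\omega^4\sigma_i$, and any six sum to at most $-\omega^3\sigma_i$.
\end{lemma}

For $P\in\{A,B\}$, let $g^P_i$ be the score that $P$ gives to $\tau$ at time $i$. Let $h^P_i$ be the larger of $0$ and the top score of $P$. Let $c^P_i$ be three times the fraction of flipped bits in the word that $P$ receives in epoch $i$. The adversary's \emph{overpayment} is
\[
W_i=\sigma_0+\sum_{i'\le i}(c^A_{i'}+c^B_{i'}-1)\,m_{i'} .
\]
If there are at most $t$ flips, then $W_K\le0$ by~\eqref{eq:lengths}.

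Let $f$ be the last epoch in which, after Step 3, $\tau$ is missing from one of the sets $\Lambda$. If there is none, let $f=0$. The sets only grow, so they are disjoint in epochs $i\le f$, and their intersection is $\{\tau\}$ afterwards.

\begin{lemma}\label{lem:progress}
Let $0\le j<k\le K$, and write $[X]$ for $X_k-X_j$. Then
\begin{equation}\label{eq:progress}
[W+\Psi]\ge\tfrac\omega2[\sigma]-O(\omega^3\sigma_j)
\end{equation}
in each of the following cases, where the conditions on the parties hold at all times $j+1,\dots,k$.
\begin{enumerate}[label=(\alph*)]
\item $k\le f$, neither party is sure of anything, and $\Psi=0$.
\item $k\le f$, Bob claims something, Alice is not sure of anything, and $\Psi=-h^B$.
\item $k\le f$, both parties claim something, and $\Psi=-h^B-0.9h^A$.
\item $j\ge f$ and $\Psi=g^B+0.9g^A$.
\end{enumerate}
Moreover:
\begin{enumerate}[label=(\alph*),start=5]
\item If $j\ge f$ and Alice is sure of $\tau$ at all these times, then $[W+g^B]\ge-O(\gamma\sigma_j)$.
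\end{enumerate}
The same holds with Alice and Bob interchanged.
\end{lemma}

We first derive the theorem, and then prove the lemmas in Sections~\ref{sec:scores} and~\ref{sec:progress}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The protocol has $2(\sigma_K-\sigma_0)$ bits and $2BK$ rounds, as required.

\emph{Up to time $f$.} Let $u^P_i=h^P_i-\omega^2\sigma_i/2$. Let $F_i$ be the maximum at time $i$ of the five forms
\[
0,\qquad u^A,\qquad u^B,\qquad u^A+0.9u^B,\qquad u^B+0.9u^A .
\]
Call a form \emph{valid} at time $i$ if $u^P_i\ge-\omega^2\sigma_i/4$ for each party that occurs in it, and $u^P_i\le\omega^2\sigma_i/4$ for each party that does not. The former parties claim something, and the latter are not sure of anything. An invalid form is at most $F_i-\omega^2\sigma_i/5$, as one sees by removing or adding the offending party.

We show by induction that
\begin{equation}\label{eq:early}
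W_i\ge F_i+\tfrac\omega4\sigma_i\qquad(0\le i\le f).
\end{equation}
This holds for $i=0$, since $W_0=\sigma_0$ and $F_0=0$. For $i>0$, take a form $U$ that attains $F_i$, so $U$ is valid at time $i$. Let $j<i$ be the last time at which $U$ is invalid, or $0$ if there is none. In either case $W_j-U_j\ge(\frac\omega4+\frac{\omega^2}5)\sigma_j$. One of (a), (b), (c) applies from $j$ to $i$, and shows that $W-U$ increases by at least $\frac\omega2(\sigma_i-\sigma_j)-O(\omega^3\sigma_j)$. This gives~\eqref{eq:early}.

\emph{After time $f$.} The floor ensures that $g^P_f\ge-h^P_f-\omega^3\sigma_f$. So by~\eqref{eq:early}, both $W_f+g^B_f$ and $W_f+g^B_f+0.9g^A_f$ are at least $\frac\omega5\sigma_f$. Let $j$ be the last time after $f$ at which Alice is not sure of $\tau$, or $j=f$ if there is none. If $j>f$, then $g^A_j<\omega^2\sigma_j$, and we apply (d) from $f$ to $j$. In either case,
\[
W_j+g^B_j\ge\tfrac\omega6\sigma_j .
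\]
Now (e) gives $W_K+g^B_K>0$, and therefore $g^B_K>0$. By Lemma~\ref{lem:scores}, all of Bob's other scores are negative, so he outputs $\tau$. The argument for Alice is symmetric.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:scores}}\label{sec:scores}

Gains lie in $[-3,1+\omega]$. Hence the floor and every score change by $O(m_i)=O(\gamma\sigma_i)$ in epoch $i$. We first bound sums of gains.

\begin{claim}\label{clm:pair}
Let $\lambda\ne\lambda'$ be labels.
\begin{enumerate}[label=(\roman*)]
\item If one of them is stray, then $\cred(\lambda)+\cred(\lambda')\le-\omega$.
\item If neither is stray, one is a yes, and the other is a no or a yes with a different index, then $\cred(\lambda)+\cred(\lambda')\le0$.
\end{enumerate}
\end{claim}

\begin{proof}
By the triangle inequality, the sum is at most $\val(\lambda)+\val(\lambda')-3\Delta$, where $\Delta$ is the least distance between words with these labels. The ideal law gives the following bounds.
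\begin{center}
\begin{tabular}{l|l|l}
pair & sum of values is at most & $3\Delta$ is at least\\ \hline
two strays & $1$ & $4/3-O(\omega)$\\
exactly one stray & $3/2-19\omega$ & $3/2-O(\gamma)$\\
two firm yeses & $2$ & $2$\\
firm yes and no & $2+\omega$ & $2+3\omega/2-O(\gamma)$\\
soft yes, with firm yes or no & $14/9-16\omega$ & $14/9-O(\gamma)$\\
two soft yeses & $10/9$ & $3/2-O(\gamma)$
\end{tabular}
\end{center}
Both parts follow.
\end{proof}

\begin{claim}\label{clm:drift}
Let $q$ be the pending question and let $\cS$ be a set of $k\in\{4,6\}$ candidates. Suppose either that $q$ claims a member of $\cS$, or that $q$ is a shortlist which, if $k=4$, contains at least three members of $\cS$. Then $\sum_{T\in\cS}G(T)\le-\omega^3$.
\end{claim}

\begin{proof}
Suppose at least $k/2$ members receive the idle gain. Split $\cS$ into pairs that each contain such a member. Every pair has total gain at most $-\omega^3$, by the definition of the idle gain or by Claim~\ref{clm:pair}(i).

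Otherwise, choose for each member a label and a word that attain its gain, using the best idle label for those with the idle gain. These labels are distinct, except that an idle label may occur twice when $k=6$. Let $Z$ be the sum of the $k$ words at a random position. Then
\begin{equation}\label{eq:drift}
\sum_{T\in\cS}G(T)\le\sum\val-\tfrac{3k}2+\tfrac32\,\bbE|Z| .
\end{equation}

Pass to the ideal law, at a cost of $O(\gamma)$. A soft yes that answers $q$ then behaves as the firm yes with probability $\frac19$, and as a fresh uniform sign otherwise. Its value is the same mixture of $1$ and $v$. Since~\eqref{eq:drift} is linear in such mixtures, we may replace each such soft yes by either a firm yes or a fresh sign of value $v$, which we count as stray. Next change the bias of every no to $-\frac13$. This changes $\frac32\bbE|Z|$ by at most $9\omega$. If $s$ of the $k$ words are now stray, the bound becomes at most
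\[
\tfrac32\left(\bbE|Z|-\tfrac{k+s}3\right)+15\omega-20s\omega+O(\gamma).
\]
It suffices to show that $\bbE|Z|\le\frac{k+s}3$, with a constant gap when $s=0$. Distinct labels now have correlation at most $\frac19$. The sum of the stray words is symmetric and is independent of the sum $Z'$ of the others.

\emph{Case 1: $s=0$.} If $q$ is a claim, then $Z$ is the sum of a firm yes and $k-1$ noes. So $|Z|=|k-2J|$ with $J\sim\mathrm{Bin}(k-1,\frac23)$, whose mean is $\frac{32}{27}<\frac43$ for $k=4$ and $\frac{46}{27}<2$ for $k=6$. If $q$ is a shortlist, then $Z$ is a sum of firm yeses and independent uniform signs. For $k=4$ there are at least three firm yeses, and $\bbE|Z|\le1$. For $k=6$ and $0,1,2,3,4$ firm yeses, $\bbE|Z|$ equals $\frac{15}8,\frac{15}8,\frac74,\frac32,1$ respectively.

\emph{Case 2: $s=1$.} As $Z'$ is odd, $\bbE|Z|=\bbE|Z'|$. For $k=4$ this equals $(\bbE Z'^2+3)/4\le\frac53$. For $k=6$ and a shortlist, the stray word acts as a pass and Case 1 applies. For $k=6$ and a claim, $\bbE|Z'|$ is $\frac{185}{81}$ for five noes and $\frac{133}{81}$ for a firm yes and four noes. Both are below $\frac73$.

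\emph{Case 3: $s=2$ and $k=6$.} Here $\bbE Z'^2\le4+\frac{12}9$. By symmetry of the stray sum,
\[
\bbE|Z|\le\bbE\max\{|Z'|,2\}\le2+\tfrac18\bbE Z'^2\le\tfrac83 .
\]

\emph{Case 4: $s\ge k/2$.} Split the words into pairs that each contain a stray word, keeping the copies of a repeated label apart. Signs satisfy $\bbE|X+X'|=1+\bbE XX'$. Hence $\bbE|Z|\le(k-s)+\frac{10}9(s-\frac k2)\le\frac{k+s}3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
We use induction on $i$. At times $0$ and $1$, all scores are $-\omega^3\sigma_0+O(\gamma\sigma_0)$ and the bounds hold. Note that the bound for pairs implies that any two or more scores sum to at most $0$.

Raising scores to the floor preserves the bounds. Indeed, the floor plus any score is at most $0$. In a set of four or six with one score at the floor, that score is at most $-\omega^3\sigma_i$ and the others sum to at most $0$. So we only need to consider the addition of the gains.

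Let $i\ge2$ and $\sigma=\sigma_{i-2}$. The pending question $q$ was chosen from the scores at time $i-2$, which we call \emph{old}. A set satisfies its bound at time $i$ if its gains sum to at most $0$ (for a pair) or at most $-\omega^3$ (for four or six). It also does so if its old scores satisfied the bound with a margin of $\omega^5\sigma$, because scores and bounds have since moved by $O(\omega^6\sigma)$.

\emph{Case 1: $q$ claims $T$.} Sets containing $T$ are covered by Claims~\ref{clm:pair} and~\ref{clm:drift}. The old score of $T$ is at least $\omega^5\sigma$, and all the others are at most $-\omega^5\sigma$. So a set without $T$ has the margin, as we see by exchanging one of its members for $T$.

\emph{Case 2: $q$ is a shortlist.} All old scores are below $\omega^5\sigma$. The fourth largest is at most $-\omega^4\sigma/4$, and the sixth largest is at most $-\omega^3\sigma/6$. Pairs within $q$ are covered by Claim~\ref{clm:pair}. Any other pair has old sum at most $\omega^5\sigma-\omega^4\sigma/4$, so it has the margin. Sets of six, and sets of four with at least three members in $q$, are covered by Claim~\ref{clm:drift}. Any other set of four has a member ranked sixth or lower. Its old sum is at most $-\omega^3\sigma/6$, so it has the margin.
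\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:progress}}\label{sec:progress}

\paragraph{Proof of (e).}
Epoch $j+1$ contributes at least $-O(\gamma\sigma_j)$. In each later epoch $i$, Alice's label supports $\tau$, so $g^B$ increases by at least $(\val-c^B_i)m_i$, where $\val$ is the value of her label. Write $c=c^A_{i-1}$.

If $c\le0.465$, she accepts Bob's label at distance at most $0.155$ and sends a firm yes, a no or a pass, so $\val\ge1$. If $c\le0.6$, she still accepts it, so $\val\ge\frac59-O(\omega)$. In any case $\val\ge v$. These bounds give $\val\ge1-0.96c$. Since $0.96m_i\le m_{i-1}$, summing over $i$ proves (e).

\medskip
In (a)--(d) we may ignore the first three and last three epochs of the interval. They contribute $O(\gamma\sigma_k)=O(\gamma)[\sigma]+O(\gamma\sigma_j)$, which~\eqref{eq:progress} can absorb. Likewise, by~\eqref{eq:lengths}, shifting the index of a bounded sequence $x_i$ in a sum $\sum_i x_im_i$ costs $O(\gamma\sigma_k)$. Note also that a party that claims something at consecutive times claims the same transcript, since its other scores are at most $-\omega^5\sigma_i$.

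\paragraph{Setup for (b), (c) and (d).}
In (d), let $s^P=g^P$. In (b) and (c), let $s^P=-h^P$ for each party $P$ that claims something. Write $\delta^P_i=(s^P_i-s^P_{i-1})/m_i$. Call a word \emph{futile} if it is a firm yes for a transcript that is not in the receiver's set $\Lambda$. Up to epoch $f$ every firm yes is futile. Afterwards, the futile ones are those that do not support $\tau$. If the word sent to $P$ in epoch $i$ has value $\val$, then
\begin{equation}\label{eq:step}
\delta^P_i\ge
\begin{cases}
\val-c^P_i&\text{if the word is not futile,}\\
\min\{-\omega^3,\ v-c^P_i\}&\text{if it is futile.}
\end{cases}
\end{equation}
To see this, observe that the label sent has credit at least $\val-c^P_i$. In (d), this label supports $\tau$ if it is not futile, and is idle otherwise. In (b) and (c), $\delta^P_i=-G(T)$ for the transcript $T$ that $P$ claims. The label sent does not support $T$, so it is stray or a no. Claim~\ref{clm:pair} bounds by $c^P_i-\val$ the credit of every other label that is idle or supports $T$. The label sent affects $G(T)$ only if it is itself idle, and then it contributes at most $-\omega^3$.

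\paragraph{Proof of (b).}
Alice sends no firm yes. If $c^A_{i-1}\le0.6$, she answers Bob's claim with a no, of value $1+\omega$. Otherwise her word has value at least $v$. In both cases~\eqref{eq:step} gives $\delta^B_i+c^B_i+c^A_{i-1}\ge1+\omega$. Multiply by $m_i$ and sum.

\paragraph{Proof of (c) and (d).}
Let $\chi_i=1$ if Bob's word in epoch $i$ is a no that is not stray, and $\chi_i=0$ otherwise. Fix $i$, write $c=c^A_{i-1}$, and let
\[
y=c+0.9\delta^A_{i-1}-0.45\chi_{i-1},\qquad p=c^B_i+\delta^B_i .
\]
We show that
\begin{equation}\label{eq:thread}
y+p+0.45\chi_{i+1}\ge1+\omega-\omega^3 .
\end{equation}
Multiplying by $m_i$, summing and shifting indices then gives~\eqref{eq:progress}.

By~\eqref{eq:step}, $y\ge0.9v+0.1c$ if Bob's word in epoch $i-1$ is not futile or if $c\ge\frac12$. Similarly, $p\ge v$ if Alice's word in epoch $i$ is not futile or if $c^B_i\ge\frac12$. Both $y$ and $p$ are always at least $-\omega^3$.

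\emph{Case 1: Alice accepts the label that Bob sent.} Then her word is neither stray nor futile. If Bob's word was futile, hers is a no, so $p\ge1+\omega$ and~\eqref{eq:thread} holds. Otherwise $y+p\ge0.45+\frac59-O(\omega)>1.005$.

\emph{Case 2: she does not, and either her word is not futile or $c^B_i\ge\frac12$.} Then $c>0.6$, so $y+p\ge0.9v+0.06+v>1.005$.

\emph{Case 3: her word is futile and $c^B_i<\frac12$.} Bob accepts her label and replies with a no, so $\chi_{i+1}=1$. It is enough to show that $y\ge0.552$. This holds if $c\ge1.03$, so assume $c<1.03$.

Let $T$ be the transcript that Alice is sure of. Her pending question in epoch $i-1$ was the claim of $T$. She accepted a label $\lambda'$ that supports $T$, with $d(\lambda')\le0.155$, whereas Bob's label $\lambda$ does not support $T$. Words with these two labels lie within $0.155+c/3<0.499$ of each other. So the labels answer the same question with biases of the same sign. That question cannot be the claim of $T$, to which $\lambda'$ would be a yes and $\lambda$ a no. Hence both labels are stray, and $\chi_{i-1}=0$. Also $c>0.86$ by~\eqref{eq:dist}.

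We now bound $G(T)$ in epoch $i-1$ using~\eqref{eq:dist}. A yes to Alice's claim is at distance at least $0.345-O(\gamma)$ from the received word, so its credit is negative. The idle gain is negative too. A stray label supporting $T$ differs from $\lambda$, so its credit is at most $v-\frac43+c+O(\omega)$. Thus $G(T)\le c-\frac56+O(\omega)$.

Finally, $\delta^A_{i-1}=-G(T)$. In (c) this is immediate. In (d), the score of $T$ exceeds $\omega^3\sigma$ at times $i-2$ and $i-1$, so the floor and Lemma~\ref{lem:scores} force $g^A=-g(T)$ at both times. Therefore $y\ge c+0.9(\frac56-c)-O(\omega)>0.74$.

\paragraph{Proof of (a).}
No firm yes is sent. Call a block \emph{jammed} if its symbol is missing from the receiver's list. In an epoch $i<f$ the list protocol fails, so at least a $1-\omega$ fraction of the steps contain a jammed block.

Let $w$ be a block that is sent, let $z$ be the block received, and define its \emph{cost} as $3\Delta(z,w)$. If it is jammed, Claim~\ref{clm:block} gives $\ip zw\le\beta\ip z{\bar w}+\gamma$. So a jammed block of a soft yes or a pass costs at least $\frac43-O(\gamma)$, and a jammed block of a no costs at least $1+\Delta(z,-\bar w)-O(\omega)$. Define the \emph{reference} $w^*$ to be $-\bar w$ for a jammed block of a no, and $w$ for every other block. In all cases
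\[
\Delta(z,w^*)\le2\,(\text{cost}-\mathbf 1[\text{jammed}])+O(\omega).
\]
Average over the blocks and add the two directions. The received words and the reference words of the epoch then satisfy
\begin{equation}\label{eq:jam}
\Delta(z^A,w^{*A})+\Delta(z^B,w^{*B})\le2(c^A_i+c^B_i-1)+O(\omega).
\end{equation}
In particular $c^A_i+c^B_i\ge1-O(\omega)$.

Call the epoch \emph{cheap} if $c^A_i+c^B_i\le1.01$. By~\eqref{eq:jam}, each received word is then within $0.021$ of its reference. A cheap epoch has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item One of the two words is a no. Otherwise $c^A_i+c^B_i\ge\frac43-O(\omega)$.
\item No label other than the one sent is accepted. Under the ideal law, a word with another label has correlation at most $\frac13+\omega$ with the reference. So its distance from the received word is at least $0.31$.
\item Each $h^P$ rises by at most $0.1m_i$. Indeed, the top candidate of $P$ at time $i$ is in the set $\Lambda$ of $P$ in epoch $i+1\le f$, so the label sent to $P$ does not support it. Its gain is at most $1+\omega-3\cdot0.31$.
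\item If the word sent to $P$ is a no that is not stray, then $h^P$ falls by at least $0.4m_i$. The transcript that $P$ claimed is still its top candidate, with a positive score. Every label that supports it or is idle has correlation at most $0$ with the reference under the ideal law. So its gain is at most $1-3\cdot0.47$.
\end{enumerate}
If epochs $i-1$ and $i$ are both cheap, then by (2) a no in epoch $i$ cannot be stray. So by (1), (3) and (4), $h^A+h^B$ falls by at least $0.3m_i$.

Let $X$ be the total length $\sum m_i$ of the epochs that are not cheap. The epochs not covered by the previous paragraph have total length $O(X+\gamma\sigma_k)$, and each raises $h^A+h^B$ by at most $3m_i$. This sum starts at $O(\omega^2\sigma_j)$ and is never negative. It follows that $[\sigma]=O(X+\omega^2\sigma_j)$, and so
\[
[W]-\omega[\sigma]\ge0.01X-O(\omega)[\sigma]-O(\gamma\sigma_j)\ge-O(\omega^3\sigma_j).
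\]
This proves (a) and completes the proof of Lemma~\ref{lem:progress}. \qed

\subsubsection{Running Time and Proofs of Theorems~\ref{thm:exchange} and~\ref{thm:general}}

\begin{lemma}\label{lem:time}
Protocol 1 can be implemented so that Theorem~\ref{thm:main} holds and everything other than the list protocol takes time polynomial in $n$ and $t$.
\end{lemma}

\begin{proof}
The only distance bound above that has no room for an $O(\gamma)$ error concerns two firm yeses to the pending question. We compute $d(\lambda)$ exactly for these at most four labels. For every other label we may use any estimate in $[d(\lambda)-O(\gamma),d(\lambda)]$. Lower bounds on the credit of the label sent remain valid, and all other bounds move by $O(\gamma)$.

Let $z$ be the received word. The proof of Claim~\ref{clm:block}, applied to the letters $a$ and $b$, finds $O_\omega(1)$ questions and labels that include every question with a center, and every label with a residual, whose inner product with $z$ is at least $\gamma$ in absolute value. Call these, together with the pending question, \emph{visible}. For a visible label we estimate $d(\lambda)$ block by block, trying the symbols listed by Claim~\ref{clm:block} and one unlisted symbol.

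For any label, the \emph{baseline} $\frac12(1-\beta\ip z{\bar w})$ is at least $d(\lambda)-\gamma$, since unlisted symbols may be chosen. If the label is not visible, the baseline is also at most $d(\lambda)+\gamma$. If the question it answers is not visible, the baseline is within $\gamma$ of $\frac12$, and we replace it by $\frac12$. We use the baseline minus $2\gamma$ as the estimate, except that for a visible label we take the smaller of its two estimates. Only a visible label, or a firm yes to a visible question, can be accepted.

With these estimates, $G(T)$ depends only on where $T$ first differs from each transcript named in a visible label or question. Indeed, this determines which visible labels support $T$, and which kinds of answers to each visible question can support $T$. Every $T$ is supported by some stray pass. Store all transcripts named so far in a binary trie. Scores are then constant on each subtree hanging off the trie. There are polynomially many such subtrees, and a party can generate its candidates in any of them by running $\pi_0$. So the scores can be updated, and the top four found, in polynomial time.
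\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:exchange} and~\ref{thm:general}]
Fix $\omega$. By Theorem~\ref{thm:main}, the length is $N\le6t+C'n$ for an absolute constant $C'$. Take $t=\lceil C'n/\epsilon\rceil$. Then $t\ge(\frac16-\epsilon)N$ and $N=O(n/\epsilon)$, and there are $O(r\log\frac1\epsilon)$ rounds.

For polynomial time, use Lemma~\ref{lem:time} and the efficient variant of Lemma~\ref{lem:list}. Its symbols are longer by a factor of $r$, so we replace $n$ by $rn$ in the definitions of $\sigma_i$ and $t$. Theorem~\ref{thm:exchange} follows by applying this to the two-round protocol in which the parties send their inputs.
\end{proof}

\section{Lower Bounds on Rounds and Length}\label{sec:lower}

In the \emph{pointer chasing} protocol with $r$ rounds of $\ell$ bits, a party's input specifies an arbitrary $\ell$-bit message for each history after which it speaks. We view the histories as a tree of arity $2^\ell$. In this section the inputs are independent and uniform.

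\begin{theorem}\label{thm:lb}
Let $r\ge2$ and $\ell\ge4\log_2(40r)$. Let $\pi_0$ be pointer chasing, or let $r=2$ and let $\pi_0$ exchange $\ell$-bit inputs. Suppose a simulation of $\pi_0$ with $N$ bits and $R$ rounds is resilient to $t$ flips with probability $0.995$. Then:
\begin{enumerate}[label=(\alph*)]
\item $N-6t\ge\lfloor r/2\rfloor\ell-5$.
\item $N\le(2\cdot5^R+1)(N-6t)$.
\item If $r\ge5$ and $N\le2^{\ell/2}$, then $R\ge r-2$ and $N\le2\cdot(3/2)^{\lceil R/(r-4)\rceil}(N-6t)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With $t=\lfloor(\frac16-\epsilon)N\rfloor$ we have $N-6t\le6\epsilon N+6$. By (a), $N-6t\ge12$, so $N-6t\le12\epsilon N$. Now (a) gives the bounds on the length. The bounds on the rounds follow from (b) for $r\le4$ and from (c) for $r\ge5$.
\end{proof}

\subsection{The Attack}

We combine the attack of~\cite{Ber64,SW92,EGH16} with resampling from the adversary's view, as in~\cite{DJLS13}. The adversary begins by \emph{silencing} one party during a possibly empty initial segment, which means replacing its bits with independent uniform bits. It then makes no flips until a fixed stopping point. Let $V$ be the sequence of bits delivered so far.

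A party's \emph{state} is its input and its coins. Given $V$, the states of the two parties are independent. Choose a party $P$, and draw two more states for $P$ independently from the conditional law given $V$. For an integer $t'\ge0$, let $\cE$ be the event that the three states of $P$ satisfy the following conditions.
\begin{enumerate}[label=(\arabic*)]
\item With the other party's input, they give three different transcripts of $\pi_0$.
\item With each of them, at most $t-t'$ flips have been made so far.
\item Whatever $P$ receives later, they fail to send the same bit in at most $3t'$ later positions.
\end{enumerate}

\begin{claim}\label{clm:three}
Under the hypothesis of Theorem~\ref{thm:lb}, $\Pr[\cE]\le0.015$.
\end{claim}

\begin{proof}
The adversary orders the three states at random, observes the true one, and simulates the other two. From the stopping point on, it charges a state whenever the delivered bit differs from the bit that this state sends. It delivers the majority bit until one state has been charged $t'+1$ times. After that it follows whichever of the other two has been charged more. A second state can exceed $t'$ charges only after $3t'+2$ non-unanimous positions. So on $\cE$, at least two states stay within the budget.

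The three states are exchangeable. Hence, given the ordered triple, $V$ and the other party's state, the true state is uniform among the three, while the other party's output is determined. On $\cE$, with probability at least $\frac13$ the true state stays within the budget and the output is wrong. An adversary that stops flipping when its budget runs out behaves identically in that case. So $\Pr[\cE]/3\le0.005$.
\end{proof}

The other party could draw a fresh state of $P$ by itself. So if it can guess $\tau$ at the stopping point with probability at most $p$, then (1) fails with probability at most $3p$. The next claim bounds $p$ by the standard round elimination argument~\cite{MNSW98,SV08}.

\begin{claim}\label{clm:pointer}
After a noiseless protocol with at most $r-3$ rounds and $N\le2^{\ell/2}$ bits, neither party can guess the pointer chasing transcript with probability above $\frac1{40}$, even with public coins.
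\end{claim}

\begin{proof}
Let $p(k,d)$ be the best guessing probability for depth $k$ and $d$ rounds, when the party that does not own the root speaks first. Then $p(k,0)\le2^{-\ell}$ for $k\ge2$.

Fix the coins. Let $M$ be the first message, and let $Y_u$ be the speaker's input below child $u$ of the root. The $Y_u$ are independent, so $\sum_uI(M;Y_u)\le N$. The true child $u$ is uniform and independent of the speaker's input. By Pinsker's inequality, given $u$ and $M$, the law of $Y_u$ is on average within $\sqrt{N/2^\ell}\le2^{-\ell/4}$ of uniform. The parties can therefore embed an instance of depth $k-1$ below $u$, choosing $u$ and $M$ publicly and completing their inputs privately. This gives $p(k,d)\le p(k-1,d-1)+2^{-\ell/4}$.

After adding an empty first round if necessary, the guessing probability is at most $p(r,r-2)\le r2^{-\ell/4}\le\frac1{40}$.
\end{proof}

\subsection{Analysis}

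\begin{proof}[Proof of Theorem~\ref{thm:lb}]
(a) Silence nobody, and stop after $S=\lfloor r/2\rfloor\ell-5$ bits, or at the end if that comes first. Given one input, $\tau$ is uniform over at least $2^{S+5}$ values, so $p\le\frac1{32}$. If $N-S\le6t$, the party with fewer bits left satisfies (2) and (3) with $t'=t$. Then $\Pr[\cE]\ge\frac{29}{32}$, contradicting Claim~\ref{clm:three}.

(b) This is a quantitative two-way version of the induction in~\cite{GGZ23}. Let $P$ be a party that sends $A\le N/2$ bits, of which $A_j$ are in its first $j$ rounds. Stopping at the very start shows that $A>3t$.

Suppose $A_j\le2t$. Silence $P$ for $j$ of its rounds, stop just before its next round, and let $t'=t-\lfloor A_j/2\rfloor$. The number of flips is at most $A_j/2$ with probability at least $\frac12$. By convexity, (2) holds with probability at least $\frac18$. Given this event and $V$, the three states are still independent and identically distributed. So each position of the next round is unanimous with probability at least $\frac14$, and with probability at least $\frac17$, at least an eighth of these positions are unanimous. As $V$ is independent of the state of $P$, condition (1) fails with probability at most $3\cdot2^{-\ell}$.

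Since $\frac1{56}-3\cdot2^{-\ell}>0.015$, Claim~\ref{clm:three} forces
\[
A-A_j-\tfrac18(A_{j+1}-A_j)>3t'\ge3t-\tfrac32A_j .
\]
Thus $A_{j+1}\le5A_j+4(N-6t)$. This also holds when $A_j>2t$, since the right side then exceeds $N$. Starting from $A_0=0$, we obtain $3t<A\le5^R(N-6t)$, which gives (b).

(c) Claim~\ref{clm:pointer} gives $R\ge r-2$. Let $d=r-4$, and let $S_j$ be the total length of the first $j$ rounds, with $S_j=N$ for $j\ge R$.

Suppose $S_j\le4t$. During the first $j$ rounds, silence the party that sends fewer bits in them. Stop after round $j+d$. The random bits delivered act as public coins, so everything the other party sends in the first $j$ rounds amounts to a single message. Claim~\ref{clm:pointer} therefore gives $p\le\frac1{40}$.

Let $P$ be the party with fewer bits left, and let $t'=t-\lfloor S_j/4\rfloor$. As in (b), condition (2) holds with probability at least $\frac18$. Since $\frac18-\frac3{40}>0.015$, Claim~\ref{clm:three} forces $(N-S_{j+d})/2>3t'$. That is,
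\[
S_{j+d}\le\tfrac32S_j+(N-6t).
\]
This is trivially true when $S_j>4t$. Iterating it $\lceil R/d\rceil$ times from $S_0=0$ proves (c).
\end{proof}

\end{document}
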